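\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GE}{\mathsf{E}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Lagrangian anomaly of Burgers turbulence in any dimension and at any Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frishman and Falkovich found that in one-dimensional Burgers turbulence the mean squared velocity difference of two markers changes at the rate $-6\bar\epsilon$ forward in time, and at rate zero backward, when the viscosity is removed before the time lag. Their derivation replaces the flow by isolated stationary shocks. Here we prove a more general law for the potential Burgers equation in any dimension, for arbitrary initial data and any smooth bounded force. Nothing is assumed about the number or geometry of the shocks, and the markers may diffuse. Apart from the work of the force, the forward rate at Prandtl number $\Pra$ is $-12\,\Pra\,\bar\epsilon/(2\Pra+1)$ and the backward rate is zero, whatever the separation. The coefficient $6$ is thus independent of dimension, but it is the endpoint of a continuous family, in which the flux law $-4\bar\epsilon$ reappears at $\Pra=1$. We determine every joint limit of vanishing lag and viscosity, for every smooth function of the two velocities. For diffusing markers, the forward rate changes sign once both markers of a pair have reached a shock.
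\end{abstract}

\maketitle

\textbf{\textit{Introduction}}. A turbulent flow keeps dissipating energy at a finite rate $\bar\epsilon$ as the viscosity $\nu$ tends to zero, and particles carried by the flow ought to register this irreversibility. Its standard Lagrangian expression is the flux law for the velocity difference $u$ of two nearby particles \cite{OM,FGV},
\begin{equation}\label{flux}
\langle du^2/d\tau\rangle_{\tau=0}=-4\bar\epsilon .
\end{equation}
This derivative is taken at fixed viscosity, so it describes only lags $\tau$ shorter than the viscous time. An anomaly is what remains when $\nu$ is removed first.

Frishman and Falkovich \cite{FF} noticed that the order matters for markers advected by a one-dimensional Burgers velocity. Markers fall into shocks in the future and avoid them in the past. With $\nu\to0$ taken first, the rate (\ref{flux}) is replaced by $-6\bar\epsilon$ for $\tau\to0^+$ and by zero for $\tau\to0^-$. They obtained this by computing with one stationary shock, neglecting the flow between dilute shocks, and averaging over the shock height. The same model was tested numerically on single-particle statistics in \cite{GFF}.

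Trajectories in Burgers flows have also been studied for their own sake. Inviscid trajectories in one dimension were described in \cite{BB}, and diffusing markers run backward in time in \cite{ED}. In higher dimensions, the vanishing-viscosity limit of trajectories was constructed in \cite{Bog,KS}. For incompressible flows, a rigorous form of (\ref{flux}) for filtered velocities was given in \cite{Dr}. To our knowledge, the Burgers pair anomaly itself has not been proved for actual solutions, nor found for $d>1$ or for diffusing markers.

We do all three. If the markers have diffusivity $\nu/\Pra$, then in every dimension
\begin{equation}\label{law}
\frac{\langle u^2(\tau)-u^2(0)\rangle}{\tau}\;\longrightarrow\;2\langle u\cdot(f_2-f_1)\rangle-\mathcal A\,\bar\epsilon,
\qquad
\mathcal A=\begin{cases}12\,\Pra/(2\Pra+1),&\tau/\nu\to+\infty,\\ 4,&\tau/\nu\to0,\\ 0,&\tau/\nu\to-\infty,\end{cases}
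\end{equation}
as $\tau,\nu\to0$. Here $f_1,f_2$ are the forces at the two markers. The separation need not be small, and the convergence is uniform over initial data and bounded sets of forces. The result of \cite{FF} is the case $d=1$, $\Pra=\infty$, at small separation.

The difficulty is that shocks bend, branch and merge, and weak ones may be dense. Moreover, the marker density inside a shock grows like $\tau/\nu$, which diverges in the limit of interest. A region that is negligible for Eulerian averages could therefore matter for the markers. We control this by bounding a marker's change of velocity by the compression that the marker itself has undergone.

We first state the general law and its consequences. We then follow closer pairs, for which both markers can reach the same shock. The proofs are in the Appendix.

\textbf{\textit{Burgers turbulence in $d$ dimensions}}. On the unit torus of dimension $d\ge1$, consider
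\begin{equation}\label{bur}
\partial_tv+(v\cdot\nabla)v=f+\nu\nabla^2v,\qquad v=\nabla\psi,\quad f=\nabla F .
\end{equation}
Both potentials are periodic, and $\|F\|_{C^3}\le B$ in $(x,t)$. The flow starts at $t=0$ from any continuous potential. A marker released at time $t$ is followed for a lag $\tau$ of sign $\varsigma$ according to
\begin{equation}\label{marker}
dX_h=\varsigma\,v(X_h,t+\varsigma h)\,dh+\sqrt{2\kappa}\,dW_h,\qquad 0\le h\le|\tau|,\qquad \kappa=\beta\nu,\quad \beta=1/\Pra\in[0,\infty).
\end{equation}
Its velocity $V(\tau)$ is the flow velocity at its position. Two markers with independent noises start from $a$ and $a+r$, and $u=V_2-V_1$.

Brackets denote the average over the noises, over $a$, over $t$ in a fixed window $I=[t_1,t_2]$ with $0<t_1<t_2$, and over $r$ with a law $\lambda$. We call $\lambda$ admissible if it has a compactly supported density, or if $d\ge2$ and it is uniform on a sphere $|r|=\Delta$ of any radius. For a smooth function $G(v_1,v_2)$, put
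\[
D_\tau[G]=\frac1\tau\big\langle G(V_1(\tau),V_2(\tau))-G(V_1(0),V_2(0))\big\rangle,\qquad \bar\epsilon_\nu=\nu\langle|\nabla v|^2\rangle .
\]

The inviscid potential is the minimum of an action over paths \cite{BK}. We call $(x,t)$ a \emph{regular point} if one path attains the minimum, and a \emph{shock point} if exactly two do. At a shock point we write the two velocities as $\bar v\pm w$. The shock height is $s=2|w|$ and the normal is $\mathbf n=w/|w|$. We let $d\sigma=d\HH dt/|I|$ be the time-averaged area measure on shock points. In the notation of \cite{FF}, $\int s^k d\sigma$ corresponds to $\rho\langle s^k\rangle$.

To see what to expect, take the planar shock $v=\bar v+w\tanh z$, whose phase is $z=-w\cdot(x-\bar vt)/2\nu$. In the time unit $2\nu/|w|^2$, the phase of a marker obeys
\begin{equation}\label{Z}
dZ_h=-\varsigma\tanh Z_h\,dh+\sqrt\beta\,dB_h,\qquad Z_0=y,
\end{equation}
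where $B_h$ is a Brownian motion. For a smooth function $g$ on $[-1,1]$, and $\theta$ of sign $\varsigma$, define
\begin{equation}\label{Lam}
\Lambda_\theta[g]=\frac1\theta\int_{\mathbb R}\big[\EE\,g(\tanh Z_{|\theta|})-g(\tanh y)\big]\,dy .
\end{equation}
For uniformly released markers, $|w|\Lambda_\theta[g]$ is the mean rate of change of $g(\tanh z)$ per unit shock area over the lag $\tau=2\nu\theta/|w|^2$. By symmetry, $\Lambda_\theta$ annihilates constants and odd functions.

Forward in time, a trapped marker reaches the Boltzmann distribution $\propto(\cosh z)^{-2\Pra}$. This local equilibrium of tracers was used in \cite{BMP}. The variable $\xi=\tanh z$ then has the law
\begin{equation}\label{beta}
\mathbb B(d\xi)\propto(1-\xi^2)^{\Pra-1}d\xi,\qquad \int\xi^2d\mathbb B=\frac1{2\Pra+1},
\end{equation}
which is the point mass at $0$ when $\Pra=\infty$. Appendix D shows that $\Lambda_\theta$ extends continuously to $\theta\in[-\infty,\infty]$, with
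\begin{equation}\label{ends}
\Lambda_{+\infty}[g]=2\int g\,d\mathbb B-g(1)-g(-1),\qquad
\Lambda_0[g]=\int_{-1}^1g\,d\xi-g(1)-g(-1),\qquad \Lambda_{-\infty}[g]=0 .
\end{equation}
Our main result is that these planar rates add up exactly in every flow.

\begin{theorem}\label{T1}
Fix $\Pra\in(0,\infty]$ and an admissible $\lambda$. Take a sequence of solutions of (\ref{bur}) and of lags with $\nu\to0$, $\tau\to0$ and $\tau/\nu\to\vartheta\in[-\infty,\infty]$. Suppose that $\psi$ and $F$ converge locally uniformly for $t>0$; after adding constants to $\psi$, every sequence has such a subsequence. Then $\bar\epsilon_\nu\to\bar\epsilon=\frac1{12}\int s^3d\sigma$, and for every smooth $G$
\begin{equation}\label{main}
D_\tau[G]\to\langle\partial_1G\cdot f_1+\partial_2G\cdot f_2\rangle+\int d\lambda(r)\int|w|\,\Lambda_{\vartheta|w|^2/2}[g_r]\,d\sigma(x,t),
\end{equation}
where the right side is evaluated on the limiting flow and
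\[
g_r(\xi)=G\big(\bar v+\xi w,\,v(x+r,t)\big)+G\big(v(x-r,t),\,\bar v+\xi w\big).
\]
For a given limiting flow, the same holds without averaging over $r$, for almost every $r$.
\end{theorem}

Some restriction on $r$ is necessary: if $r$ is a period of the flow and $\Pra=\infty$, then $u$ vanishes identically.

For $G=|v_2-v_1|^2$, the function $g_r$ equals $2|w|^2\xi^2$ plus an affine function. The partner's velocity therefore drops out, and
\begin{equation}\label{u2}
D_\tau[u^2]\to2\langle u\cdot(f_2-f_1)\rangle+\frac14\int s^3\,\Lambda_{\vartheta s^2/8}[\xi^2]\,d\sigma .
\end{equation}
By (\ref{ends}), $\Lambda_\theta[\xi^2]$ equals $-4\Pra/(2\Pra+1)$, $-4/3$ and $0$ at $\theta=+\infty$, $0$ and $-\infty$. This gives (\ref{law}), which can be stated without reference to a limiting flow.

\begin{corollary}
Fix $B$, $I$, $\Pra$ and an admissible $\lambda$. In each of the three regimes of (\ref{law}),
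\[
D_\tau[u^2]-2\langle u\cdot(f_2-f_1)\rangle+\mathcal A\,\bar\epsilon_\nu\to0\qquad\text{as }\tau,\nu\to0,
\]
uniformly over all initial data and all forces with $\|F\|_{C^3}\le B$. The force term is at most $C\Delta^2$ if $|r|\le\Delta$.
\end{corollary}

By uniformity, the law can be averaged over any ensemble of such forces and data. In particular it holds for stationary turbulence, where the time average is redundant. It also contains the iterated limits: if $\nu\to0$ at fixed $\tau$, the upper and lower limits of the error both vanish as $\tau\to0^\pm$.

The crossover between the regimes is explicit in two cases. For $\Pra=\infty$, equation (\ref{Z}) gives $\sinh Z_{|\theta|}=e^{-\theta}\sinh y$, so that
\[
\Lambda_\theta[\xi^2]=\frac2\theta\left[1-\int_0^1\frac{dx}{1-(1-e^{-2\theta})x^2}\right].
\]
This is the single-shock function of \cite{FF}. For $\Pra=1$, the forward density of phases solves $\partial_\theta N=\partial_z(N\tanh z)+\frac12\partial_z^2N$ with $N=1$ initially. The solution is $N=1+\theta/\cosh^2z$, and hence $\Lambda_\theta=\Lambda_0$ for all $\theta\ge0$. At unit Prandtl number the two limits thus commute forward in time, for every observable. They still fail to commute backward.

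Higher moments simplify when the separation is sent to zero after the limit (\ref{main}). The partner's velocity then approaches $\bar v+w$ or $\bar v-w$, and both give the same value of $\Lambda$. For $\vartheta=+\infty$ we obtain
\begin{equation}\label{moments}
D_\tau[u^{2n}]\to\left[2\prod_{j=0}^{2n-1}\frac{\Pra+j}{2\Pra+j}-1\right]\int s^{2n+1}d\sigma ,
\end{equation}
and the backward rate is zero. The bracket is $2^{1-2n}-1$ at $\Pra=\infty$ and $-(2n-1)/(2n+1)$ at $\Pra=1$. These are the anomalous and the viscous coefficients contrasted in \cite{FF}. They are two members of one family.

For a single marker, $G=|v_1|^2$ gives the rate $2\langle f\cdot v\rangle-\mathcal A\bar\epsilon/2$. In stationary one-dimensional turbulence $\langle fv\rangle=\bar\epsilon$, so the forward rate is $2\bar\epsilon(1-\Pra)/(2\Pra+1)$. The energy loss $-\bar\epsilon$ of \cite{FF,GFF} turns into a gain when $\Pra<1$.

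\textbf{\textit{Pairs in the inertial interval}}. So far the separation has been much larger than the distance travelled during the lag. When the two are comparable, both markers can enter the same shock.

\begin{theorem}\label{T2}
Take a convergent sequence of flows as in Theorem \ref{T1}, with $\tau\to0$ and $\nu/\tau\to0$. Let the separation be a single vector $r$ with $r/|\tau|\to\varrho\in\mathbb R^d$. Then $D_\tau[u^2]\to0$ if $\tau<0$, while for $\tau>0$
\begin{equation}\label{inertial}
D_\tau[u^2]\to\frac{6\,\bar\epsilon}{2\Pra+1}-\frac12\int s^2\min\big(s,|\mathbf n\cdot\varrho|\big)\,d\sigma .
\end{equation}
\end{theorem}

For $d=1$ and $\Pra=\infty$, this is the linear decay followed by a plateau found in \cite{FF}. At finite $\Pra$ there is no plateau. The loss at a given shock saturates once $\tau>|\mathbf n\cdot r|/s$, and only the positive first term keeps accumulating. Even two markers released at the same point acquire $\langle u^2\rangle\simeq6\bar\epsilon\tau/(2\Pra+1)$, although their diffusivity tends to zero. They sit in the same shock, but sample its interior independently.

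The backward conservation law is therefore independent of both $d$ and $\Pra$. The forward anomaly is independent of $d$, but it remembers the ratio of two dissipative coefficients that have both been sent to zero. The inviscid velocity field alone does not determine it.

These results have limits. The force must be smooth in time, so white-in-time forcing is not covered. The flow must be potential, and we obtain no rate of convergence. As in \cite{FF}, the markers follow the Burgers velocity and are not the fluid particles of a gas.

\section*{Appendix}

We work along the sequence of Theorem \ref{T1}, far enough along it, and omit its index. Passing to a subsequence, we fix the sign $\varsigma$. The measure $dt$ on $I$ is normalized to mass one. Constants $C$ do not depend on $\nu$, on $\tau$, or on the accuracy $\delta$ introduced below. Constants $c>0$ in exponents may depend on $\delta$.

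\subsection*{A. The Hopf--Cole measure and the shock set}

The function $\Phi=e^{-\psi/2\nu}$ solves $\partial_t\Phi=\nu\nabla^2\Phi-F\Phi/2\nu$. With $b_h$ a standard Brownian bridge on $[0,1]$, the Feynman--Kac formula reads
\begin{equation}\label{FK}
\Phi(x,t)=\int_{\mathbb R^d}\frac{dy}{(4\pi\nu t)^{d/2}}\,\EE_b\,e^{-A/2\nu},\qquad
A=\psi_0(y)+\frac{|x-y|^2}{2t}+t\int_0^1F\big(y+h(x-y)+\sqrt{2\nu t}\,b_h,\;ht\big)dh .
\end{equation}
Let $\GE$ be the average over $(y,b)$ with the normalized weight $e^{-A/2\nu}$. Put $p=\nabla_xA$ and $\tilde p=p-\GE p$. The first two $x$-derivatives of $p$ are bounded for $t$ bounded away from zero. Differentiating (\ref{FK}) gives
\begin{gather}
v=\GE p,\qquad \nabla v=\GE\nabla p-\frac1{2\nu}\GE\,\tilde p\otimes\tilde p,\label{d1}\\
\nabla^2v=\GE\nabla^2p-\frac1{2\nu}\GE\big[2(\tilde p\cdot\nabla)p+\tilde p\,\nabla\cdot p\big]+\frac1{4\nu^2}\GE|\tilde p|^2\tilde p .\label{d2}
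\end{gather}
Thus $\nabla v\le C$ as a quadratic form, whatever the data, and $|v|\le C$ by periodicity. Bounds of this kind are standard \cite{Bor}. We move the origin of time to $t_1/2$. The new $\psi_0$ is then Lipschitz and semiconcave, with uniform constants.

For times near $I$, set $K=1+\sup|\nabla\cdot p|$ and $q=K-\nabla\cdot v$. Then
\begin{equation}\label{q}
1+\GE|\tilde p|^2/2\nu\le q\le2K+\GE|\tilde p|^2/2\nu,\qquad|\nabla v|\le Cq,\qquad\int q\,dx=K .
\end{equation}

\begin{lemma}\label{L1}
Fix $p_0$ and $\delta>0$. If $\GE\big[(1+|p|^3)\mathbf 1_{|p-p_0|>\delta}\big]\le e^{-c/\nu}$, then for small $\nu$
\[
|v-p_0|\le2\delta,\qquad\nu q\le C\delta^2,\qquad\nu|\nabla^2v|\le C\delta q .
\]
\end{lemma}
\begin{proof}
The first bound follows from $v=\GE p$. Hence $|\tilde p|\le3\delta$ outside the exceptional event, which gives the second bound by (\ref{q}). After multiplication by $\nu$, the three terms of (\ref{d2}) are $O(\nu)$, $O(\delta)$ and $O(\delta\,\GE|\tilde p|^2/\nu)$, up to exponentially small errors. Each is $O(\delta q)$.
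\end{proof}

Since $\psi_0$ is Lipschitz and $F$ is bounded, the weight has Gaussian tails in $x-y$. Lemma \ref{L1} therefore applies everywhere with $p_0=0$ and a large fixed $\delta$:
\begin{equation}\label{global}
|v|+\nu q\le C,\qquad|\nabla v|+\nu|\nabla^2v|\le Cq .
\end{equation}
In particular $\psi$ is uniformly Lipschitz in $(x,t)$ on compact intervals of positive times. This gives the compactness asserted in Theorem \ref{T1}.

\emph{Concentration.} By Schilder's theorem and Varadhan's lemma \cite{DZ}, the limiting potential is
\[
\psi(x,t)=\min_{\gamma(t)=x}\Big\{\psi_0(\gamma(0))+\int_0^t\big(\tfrac12|\dot\gamma|^2+F\big)\Big\},
\]
and $\GE$ gives exponentially small weight to the complement of any uniform neighborhood of the set of minimizers. On a minimizer $\ddot\gamma=f$, so $p=\dot\gamma(t)$.

Small changes of $(x,t)$, $\psi_0$ and $F$ change $A$ and $p$ only slightly, uniformly on bounded sets of $(y,\sqrt\nu\,b)$. The rest is controlled by Gaussian tails. The exponential smallness thus persists along the sequence on a neighborhood of a given point. Consequently, for every $\delta$, a regular point has a neighborhood on which Lemma \ref{L1} holds with $p_0$ the limiting velocity at that point.

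At the start of a minimizer, $\psi_0$ is touched from below by a smooth function with gradient $\dot\gamma(0)$. Being semiconcave, $\psi_0$ is differentiable there. The starting point therefore determines the minimizer.

At a shock point, cut $\mathbb R^d$ into two half-spaces, each containing one of the two starting points in its interior. Restricting $y$ in (\ref{FK}) gives $\Phi=\Phi_++\Phi_-$. Each $\Phi_\pm$ solves the same linear equation as $\Phi$, obeys (\ref{d1})--(\ref{q}), and has a unique minimizer. Write $\psi_\pm=-2\nu\log\Phi_\pm$, $v_\pm=\nabla\psi_\pm$ and $q_\pm=K-\nabla\cdot v_\pm$. For every $\delta$, Lemma \ref{L1} then holds for each branch on a neighborhood of the shock point, with $p_0=\bar v\pm w$.

\emph{Exceptional points.} We use three standard facts about the limiting flow \cite{CS,AA}.
\begin{itemize}
\item[(i)] The potential is locally semiconcave in $(x,t)$. The end velocities $p$ of the minimizers at a point are the limits of $\nabla\psi$ at nearby points, and each gives a supergradient $(p,F-|p|^2/2)$.
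\item[(ii)] For a semiconcave function on $\mathbb R^m$, the set where the superdifferential has dimension at least $j$ is countably $(m-j)$-rectifiable.
\item[(iii)] At each time, the measure $-\nabla\cdot v$ restricted to the shock points equals $2|w|\HH$.
\end{itemize}
The measures $q\,dx\,dt$ converge weakly to $\mu=\mu_t\,dt$, where $\mu_t=K-\nabla\cdot v\ge0$. Since $v$ is bounded, $\mu_t$ gives mass at most $CL^{d-1}$ to a ball of radius $L\le1$. Hence it vanishes on $\HH$-null sets.

Three points of a paraboloid are never collinear. By (i) and (ii), the set of points with three or more minimizers has $\sigma$-finite $\HH$ measure in space-time. All but countably many of its time slices are therefore $\HH$-null. It follows that
\begin{equation}\label{good}
\text{$\mu$-almost every point is a regular point or a shock point.}
\end{equation}
We also claim that
\begin{equation}\label{partner}
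\text{for $\mu\otimes\lambda$-almost every $(x,t,r)$, both points $(x\pm r,t)$ are regular.}
\end{equation}
By (ii), the nonregular points at time $t$ form a set $S_t$ of $\sigma$-finite $\HH$ measure, and so of zero volume. This proves (\ref{partner}) when $\lambda$ has a density. By Fubini's theorem, it also holds for almost every single $r$.

Now let $\lambda$ be uniform on a sphere, with $d\ge2$. Distinct spheres meet in $\HH$-null sets, so only countably many spheres of radius $\Delta$ meet $S_t$ in positive measure. Since $\mu_t$ has no atoms for $d\ge2$, their centers form a $\mu_t$-null set. This proves (\ref{partner}).

\subsection*{B. The viscous flow near a shock point}

Fix a shock point with velocities $\bar v\pm w$, and take $\delta\ll|w|$. Constants may now depend on $w$. Splitting the Hopf--Cole integral into two contributions is the classical route to the shock profile \cite{BB,BK}. We keep the splitting exact. Define
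\[
z=\tfrac12\log(\Phi_+/\Phi_-),\qquad\xi=\tanh z,\qquad\omega_\pm=\tfrac12(1\pm\xi),\qquad\tilde w=\tfrac12(v_+-v_-)=w+O(\delta).
\]
Both $\psi_\pm$ solve $\partial_t\psi_\pm+|v_\pm|^2/2=F+\nu\nabla^2\psi_\pm$. With $\mathcal D=\partial_t+v\cdot\nabla$, direct calculation gives
\begin{gather}
v=\omega_+v_++\omega_-v_-,\qquad q=\omega_+q_++\omega_-q_-+(1-\xi^2)\frac{|\tilde w|^2}{2\nu},\label{mix}\\
\nabla z=-\frac{\tilde w}{2\nu},\qquad\mathcal Dz=-\frac{|\tilde w|^2}{2\nu}\tanh z+\nu\nabla^2z,\qquad\mathcal D\xi=\nu\nabla^2\xi .\label{phase}
\end{gather}
Lemma \ref{L1} gives $\nu|\nabla v_\pm|\le C\delta^2$. Therefore
\begin{equation}\label{zxi}
\nu^2|\nabla^2z|\le C\delta^2,\qquad|\nabla\xi|+\nu|\nabla^2\xi|\le C(1-\xi^2)/\nu\le Cq .
\end{equation}
We compare $v$ with $\hat v=\bar v+\xi w$, where $\bar v$ and $w$ are constants. The difference $\zeta=v-\hat v=\sum\omega_\pm(v_\pm-\bar v\mp w)$ satisfies
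\[
\nabla\zeta=\sum\omega_\pm\nabla v_\pm+(\tilde w-w)\otimes\nabla\xi,\qquad
\nabla^2\zeta=\sum\omega_\pm\nabla^2v_\pm+2(\nabla\xi\cdot\nabla)\tilde w+(\tilde w-w)\nabla^2\xi .
\]
By Lemma \ref{L1} and (\ref{mix})--(\ref{zxi}),
\begin{equation}\label{approx}
|\zeta|+\nu|\nabla\zeta|\le C\delta,\qquad\nu|\nabla^2\zeta|\le C\delta q,\qquad|\nabla\hat v|+\nu|\nabla^2\hat v|\le Cq,\qquad\mathcal D\hat v=\nu\nabla^2\hat v .
\end{equation}
Near a regular point, (\ref{approx}) holds with the constant field $\hat v=p_0$.

\subsection*{C. From the velocity field to the markers}

We measure the compression undergone by a marker through
\[
Q_h=\int_0^hq(X_{h'},t+\varsigma h')\,dh',\qquad m(a,t)=\frac1{|\tau|}\,\EE\min(1,Q_{|\tau|}).
\]
Subscripts $1,2$ refer to the two markers.

\begin{lemma}\label{L2}
(a) For continuous $\chi\ge0$, $\ \limsup\int\chi\,m\,da\,dt\le2\int\chi\,d\mu$.

(b) Let $Y$ be an It\^o process with drift bounded by $\alpha(q_1+q_2)$ in modulus, and with $|Y_h-Y_0|\le\alpha$. Then $|\EE Y_{|\tau|}-Y_0|\le3\alpha|\tau|(m_1+m_2)$.
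\end{lemma}
\begin{proof}
(a) For a fixed noise, $a\mapsto X_h$ is a diffeomorphism with Jacobian $J_h=e^{\varsigma(Kh-Q_h)}$. For either sign, $e^{-Q_h}\le e^{Kh}J_h$. Hence
\[
\min(1,Q_{|\tau|})\le2(1-e^{-Q_{|\tau|}})=2\int_0^{|\tau|}q(X_h)e^{-Q_h}dh\le2e^{K|\tau|}\int_0^{|\tau|}q(X_h)J_h\,dh .
\]
Integrate against $\chi(a,t)$ and change variables to $x=X_h$. The bound $|x-a|\le C|\tau|+\sqrt{2\kappa}\sup_{h\le|\tau|}|W_h|$ is uniform in $a$ and tends to zero in probability. The claim follows from $\int q\,dx=K$ and the weak convergence of $q$.

(b) Stop $Y$ when $Q_1+Q_2$ reaches $1$. The mean change before stopping is at most $\alpha\,\EE\min(1,Q_1+Q_2)$. The mean change afterwards is at most $2\alpha\,\mathbb P(Q_1+Q_2\ge1)$. Both are bounded as claimed, since $\EE\min(1,Q_1+Q_2)\le|\tau|(m_1+m_2)$.
\end{proof}

Apply this to
\[
Y_h=G(V_1,V_2)-\varsigma\int_0^h(\partial_1G\cdot f_1+\partial_2G\cdot f_2)\,dh',\qquad R_\nu(a,t,r)=\frac{\EE Y_{|\tau|}-Y_0}{\tau}.
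\]
Almost every release point is regular. By dominated convergence, $D_\tau[G]-\langle R_\nu\rangle$ tends to the force term in (\ref{main}). By It\^o's formula, the drift of $Y$ is
\begin{equation}\label{drift}
\sum_{i=1,2}\Big[(\varsigma\nu+\kappa)\,\partial_iG\cdot\nabla^2v(X_i)+\kappa\,\partial_i^2G:(\nabla v\,\nabla v^{T})(X_i)\Big].
\end{equation}
It is $O(q_1+q_2)$ by (\ref{global}). Lemma \ref{L2}(b) gives, at every release point,
\begin{equation}\label{dom}
|R_\nu|\le C(m_1+m_2).
\end{equation}

Now let each release point lie in a compact subset of one of the neighborhoods of Appendix B. The probability that a marker leaves its neighborhood is at most $e^{-c/(\nu|\tau|)}=o(|\tau|)$, so we may stop the processes on exit.

Put $\hat Y=G(\hat v(X_1),\hat v(X_2))$. Since $\mathcal D\hat v=\nu\nabla^2\hat v$, its drift is (\ref{drift}) with $\hat v$ in place of $v$ throughout. By (\ref{global}) and (\ref{approx}), $Y-\hat Y$ has size $O(\delta)$ and drift $O(\delta)(q_1+q_2)$. Lemma \ref{L2}(b) then gives
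\begin{equation}\label{local}
R_\nu=\frac1\tau\,\EE\big[\hat Y_{|\tau|}-\hat Y_0\big]+O(\delta)(m_1+m_2)+o(1).
\end{equation}
This estimate is uniform in $\tau/\nu$.

\subsection*{D. Motion inside a viscous shock}

By (\ref{phase}) and (\ref{zxi}), in the time unit $2\nu/|w|^2$ the phase of a marker near a shock point obeys
\begin{equation}\label{pert}
dz_h=(-\varsigma\tanh z_h+\eta_h)\,dh+\sqrt\beta\,e_h\cdot d\mathbf B_h,\qquad z_0=y,\qquad|\eta_h|+|e_h-e|\le\delta'.
\end{equation}
Here $\mathbf B$ is a $d$-dimensional Brownian motion, $e=-w/|w|$, the coefficients are adapted, and $\delta'=C\delta\le1/10$. After an exit from the neighborhood, we continue the process with $\eta_h=0$ and $e_h=e$.

Put $j(z)=g(\tanh z)$ and $H_\theta(y)=[\EE j(z_{|\theta|})-j(y)]/\theta$. Let $H^0_\theta$ be the same quantity for the exact process (\ref{Z}), so that $\Lambda_\theta[g]=\int H^0_\theta\,dy$.

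\begin{lemma}\label{L3}
The following hold for every process (\ref{pert}).

(a) With $C$ depending only on $\beta$,
\[
|H_\theta(y)|\le\frac{C\|g'\|_{C^1}}{1+|\theta|}\exp\Big(-\frac{|y|}{C(1+|\theta|)}\Big).
\]

(b) For $0<|\theta|\le T$, $\ |H_\theta-H^0_\theta|\le C_{T,g}\,\delta'e^{-2|y|}$.

(c) For $\theta<0$, $\ \EE|\tanh z_{|\theta|}-\tanh y|\le Ce^{-|y|/C}$.

(d) Given $\gamma\in(0,1/10)$, let $\delta'$ be small and $\theta>0$ large. If $|y|\le(1-\gamma)\theta$, the law of $\tanh z_\theta$ is within $\gamma$ of $\mathbb B$. If $|y|\ge(1+\gamma)\theta$, it is within $\gamma$ of the point mass at $\sgn y$. Distances are measured on $1$-Lipschitz test functions.
\end{lemma}
\begin{proof}
Drive $Z$ by $e\cdot\mathbf B$. The coefficients are bounded and $\tanh$ is Lipschitz. For $h\le T$, exponential moments and Gronwall's inequality give
\begin{equation}\label{couple}
\EE e^{-4|z_h|}\le C_Te^{-4|y|},\qquad\EE|z_h-Z_h|^2\le C_T\delta'^2 .
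\end{equation}
Let $\mathcal L=-\varsigma\tanh z\,\partial_z+\frac\beta2\partial_z^2$. The first three derivatives of $j$ are $O(e^{-2|z|})$, and It\^o's formula gives
\begin{equation}\label{ito}
H_\theta=\frac1\theta\int_0^{|\theta|}\EE\big[\mathcal Lj(z_h)+O(\delta')e^{-2|z_h|}\big]dh .
\end{equation}
This proves (a) for $|\theta|\le1$, where only two derivatives of $j$ enter. We also have $|\mathcal Lj(z)-\mathcal Lj(Z)|\le C|z-Z|(e^{-2|z|}+e^{-2|Z|})$. With (\ref{couple}) and the Cauchy--Schwarz inequality, this proves (b).

Let $|\theta|\ge1$ and $|y|\ge4|\theta|$. The drift displaces $z$ by at most $0.3|y|$, and the martingale part has quadratic variation at most $\beta|y|/2$. Thus $|z_{|\theta|}-y|\le|y|/2$ except with probability $2e^{-|y|/C}$, and
\begin{equation}\label{far}
\EE|\tanh z_{|\theta|}-\tanh y|\le Ce^{-|y|/C}.
\end{equation}
For $|y|\le4|\theta|$ we use $|\theta H_\theta|\le2\|g'\|_\infty$. This completes (a).

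For (c), the drift is at least $1/2$ on $z\ge1$. There $e^{-\alpha z}$ is a supermartingale if $\alpha\beta\le1/2$. A process started at $y\ge2$ therefore reaches $y/2$ with probability at most $e^{-\alpha y/2}$. Negative $y$ are treated symmetrically.

For (d), take $\delta'\le\gamma/8$. If $|y|\ge(1+\gamma)\theta$, then $z_\theta\sgn y\ge\gamma\theta/2-|M_\theta|$, where $M$ is the martingale part. Since $\EE M_\theta^2\le2\beta\theta$, Chebyshev's inequality gives the claim.

If $|y|\le(1-\gamma)\theta$, choose $\alpha>0$ with $\alpha\beta\le\gamma/8$. The drift of $\cosh\alpha z$ is at most $-\alpha(1-\gamma/2)\cosh\alpha z+C_\gamma$. For any $T$, and $\theta$ large depending on $T$, it follows that
\[
\EE\cosh\alpha z_{\theta-T}\le C'_\gamma+e^{\alpha(1-\gamma)\theta-\alpha(1-\gamma/2)(\theta-T)}\le C'_\gamma+1 .
\]
So there is an $L$, independent of $T$, with $\mathbb P(|z_{\theta-T}|>L)\le\gamma/10$.

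The law of $\tanh Z_T$ tends to $\mathbb B$ as $T\to\infty$. This is the ergodicity of a positive recurrent diffusion if $\beta>0$, and is explicit if $\beta=0$. The convergence is uniform on $|Z_0|\le L$, because the distance between two solutions with the same noise does not increase. Fix $T$ so that the error is at most $\gamma/3$. Finally, take $\delta'$ so small that the coupling (\ref{couple}) on $[\theta-T,\theta]$ costs at most $\gamma/3$.
\end{proof}

We can now verify (\ref{ends}). Continuity at finite $\theta\ne0$ follows from (a) by dominated convergence. As $\theta\to0$, (\ref{ito}) gives $\Lambda_\theta\to-\int j'(y)\tanh y\,dy=-\int_{-1}^1\xi g'(\xi)\,d\xi$, which is the stated $\Lambda_0$. As $\theta\to-\infty$, (c) gives $\int|H_\theta|\,dy=O(1/|\theta|)$.

As $\theta\to+\infty$ and $\delta'\to0$, (a) and (d) show that $\theta H_\theta(\theta x)$ converges in $L^1(dx)$ to $\mathbf 1_{|x|<1}\,[\int g\,d\mathbb B-g(\sgn x)]$. The integral of this function is $\Lambda_{+\infty}$.

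The same estimates give two further conclusions. For every $\theta_*\in[-\infty,\infty]$,
\begin{equation}\label{stab}
|\Lambda_\theta[g]|\le C\|g'\|_{C^1},\qquad\lim_{\delta'\to0}\ \limsup_{\theta\to\theta_*}\int|H_\theta-H^0_\theta|\,dy=0 .
\end{equation}
The second limit is uniform over all choices of a process (\ref{pert}) for each $y$.

\subsection*{E. Summing over shocks}

\begin{proof}[Proof of Theorem \ref{T1}]
On the space of $(a,t,r)$, let $\mu_1=\mu\otimes\lambda$, and let $\mu_2$ be its image under $(x,t,r)\mapsto(x-r,t,r)$. By (\ref{dom}) and Lemma \ref{L2}(a), the measures $R_\nu\,da\,dt\,d\lambda$ are weakly precompact. Every limit point $R$ satisfies $|R|\le C(\mu_1+\mu_2)$.

Let $R_*$ be the measure defined by the shock term of (\ref{main}). The first summand of $g_r$ is placed at $a=x$ and the second at $a=x-r$. By (\ref{stab}), each summand has density $O(|w|^2)$ with respect to $\sigma\otimes\lambda$. By fact (iii), its density with respect to $\mu_i$ is $O(|w|)$.

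We must show that $R=R_*$. By (\ref{good}) and (\ref{partner}), at $(\mu_1+\mu_2)$-almost every point one marker starts at a regular point, and the other at a regular or shock point. It suffices to find, around each such point and for each $\gamma>0$, a neighborhood on which
\begin{equation}\label{goal}
|R-R_*|\le\gamma(\mu_1+\mu_2).
\end{equation}
Indeed, countably many such neighborhoods cover a set of full measure, and $\gamma$ is arbitrary.

\emph{Both points are regular.} Then $\hat Y$ is constant, and (\ref{local}) gives $|R|\le C\delta(\mu_1+\mu_2)$. All shocks in the two neighborhoods have height $O(\delta)$, so $R_*$ obeys the same bound. This gives (\ref{goal}).

\emph{One point is a shock point.} By symmetry, let it be the first, with velocities $\bar v\pm w$. Let $p_0$ be the velocity at the second. Put $g(\xi)=G(\bar v+\xi w,p_0)$ and $\theta=\tau|w|^2/2\nu$, so that $\theta\to\theta_*=\vartheta|w|^2/2$. The main term of (\ref{local}) is
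\[
\frac{|w|^2}{2\nu}H_\theta(y)+o(1),\qquad y=z(a,t).
\]
Take a continuous $\chi\ge0$ with compact support in the neighborhood, and integrate in $a$ along lines parallel to $w$. By (\ref{phase}), $y$ is monotone on each line, with derivative of modulus $(1+O(\delta))|w|/2\nu$. Up to $o(1)$, each line contributes
\[
|w|\int\chi\,(1+O(\delta))\,H_\theta(y)\,dy .
\]
By Lemma \ref{L3}(a), the tails of this integral decay exponentially on the length scale $\nu+|\tau|$ away from the surface $z=0$. We may thus replace $\chi$ by its value on that surface.

The functions $\psi_\pm$ are uniformly Lipschitz in $(x,t)$, so they converge along a further subsequence. Since $\nabla(\psi_+-\psi_-)=2w+O(\delta)$, the surfaces $z=0$ converge to the set $\Gamma=\{\psi_+=\psi_-\}$ of the limits. Its time slices are Lipschitz graphs over $w^\perp$ with slope $O(\delta)$. By (\ref{stab}), (\ref{local}) and Lemma \ref{L2}(a),
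\begin{equation}\label{Rloc}
\int\chi\,dR=\big(|w|\Lambda_{\theta_*}[g]+o_\delta(1)\big)\int_\Gamma\chi\,d\HH dt\,d\lambda+O(\delta)\int\chi\,d(\mu_1+\mu_2),
\end{equation}
where $o_\delta(1)\to0$ as $\delta\to0$.

In the limit, $\psi=\min(\psi_+,\psi_-)$. Almost every point of $\Gamma$ is therefore a shock point with velocities $\bar v\pm w+O(\delta)$. All other shocks in the two neighborhoods have height $O(\delta)$, and the partner's velocity is $p_0+O(\delta)$. Since $\Lambda_\theta[g]$ is continuous in $(\theta,g)$, (\ref{Rloc}) also holds for $R_*$. On $\Gamma$ we have $\mu\ge|w|\,\HH dt$ by (iii). Taking $\delta$ small gives (\ref{goal}), and hence (\ref{main}).

The dissipation is treated in the same way. Everywhere $\nu|\nabla v|^2\le Cq$, and near a regular point $\nu|\nabla v|^2\le C\delta^2q$. Near a shock point, (\ref{approx}) gives
\[
\nu|\nabla v|^2=\frac{|w|^2|\tilde w|^2}{4\nu\cosh^4z}+O(\delta)q .
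\]
The line integral of the first term is $\frac23|w|^3(1+O(\delta))$. The covering argument then gives $\bar\epsilon_\nu\to\frac1{12}\int s^3d\sigma$.
\end{proof}

\begin{proof}[Proof of the Corollary and of (\ref{moments})]
If the convergence were not uniform, it would fail along some sequence of flows. That sequence has a convergent subsequence, which contradicts Theorem \ref{T1} and (\ref{u2}). The force term is at most $C\Delta^2$ because $|f_2-f_1|\le C|r|$ and $\int|u|\,da\le|r|\int|\nabla v|\,dx\le C|r|$.

For (\ref{moments}), fact (i) shows that the partner's velocity approaches the set $\{\bar v\pm w\}$ as $r\to0$. The shock term is dominated by $C|w|^2$, so it tends to $\int s^{2n+1}\Lambda_{+\infty}[((1+\xi)/2)^{2n}]\,d\sigma$. The product in (\ref{moments}) is the $2n$-th moment of $(1+\xi)/2$ under $\mathbb B$.
\end{proof}

\subsection*{F. Both markers near the same shock}

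\begin{proof}[Proof of Theorem \ref{T2}]
Repeat the argument of Appendix E on the space of $(a,t)$. Since $r\to0$, we have $\mu_1=\mu_2=\mu$, and the force term vanishes. Both markers start in the same neighborhood, so only (\ref{good}) is needed. Regular points are treated as before.

Near a shock point, $\hat Y=|w|^2(\xi_1-\xi_2)^2$. The two phases are independent processes of the form (\ref{pert}). They start from $y$ and $y+|\theta|(\ell+O(\delta)+o(1))$, where $\ell=-w\cdot\varrho/|w|^2$.

For $\tau<0$, Lemma \ref{L3}(c) shows that the line integral of the main term in (\ref{local}) is $O(1/|\theta|)$. It tends to zero.

For $\tau>0$, put $y=\theta x$. The line integral is $|w|^3\int\EE[(\xi_1-\xi_2)^2]_0^\tau\,(1+O(\delta))\,dx$, and (\ref{far}) provides an integrable bound. Let $\theta\to\infty$ and then $\delta\to0$. By Lemma \ref{L3}(d), the first marker is trapped with law $\mathbb B$ if $|x|<1$, and otherwise keeps $\xi_1=\sgn x$. The same holds for the second marker with $x+\ell$ in place of $x$.

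Write $k=1/(2\Pra+1)$. The final value of $\EE(\xi_1-\xi_2)^2$ is nonzero in three cases:
\begin{itemize}
\item both markers are trapped, which gives $2k$ on a set of $x$ of length $(2-|\ell|)_+$;
\item exactly one is trapped, which gives $1+k$ on a set of length $2\min(|\ell|,2)$;
\item they remain on opposite sides, which gives $4$ on a set of length $(|\ell|-2)_+$.
\end{itemize}
The initial integral is $4|\ell|$. The rate per unit area is therefore
\[
|w|^3\big[4k-2\min(2,|\ell|)\big]=\tfrac12ks^3-\tfrac12s^2\min(s,|\mathbf n\cdot\varrho|).
\]
This is continuous in $w$ and is $O(s^3)$, so the covering argument applies unchanged. Using $\int s^3d\sigma=12\bar\epsilon$, we obtain (\ref{inertial}).
\end{proof}

\end{document}
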